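\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rot}{rot}

\title{Ortho-Radial Drawings in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ortho-radial drawing} routes the edges of a graph along concentric circles and along spokes through their center. Barth, Niedermann, Rutter and Wolf proved that an assignment of angles can be drawn in this way if and only if it is locally consistent and, for some reference edge, has no \emph{monotone cycle}. The fastest known algorithm for testing this condition and constructing a drawing is due to Chang. It takes $O(n\log n)$ time if the reference edge is given and $O(n\log^2 n)$ time otherwise.

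We solve both problems in optimal $O(n)$ time. For a given reference edge, our algorithm returns either a drawing with $O(n)$ circles and spokes or a monotone cycle. The ``Metrics'' step of the Topology-Shape-Metrics framework is therefore as fast for ortho-radial drawings as it is for orthogonal drawings.
\end{abstract}

\section{Introduction}

\emph{Orthogonal drawings} are usually computed in the Topology-Shape-Metrics framework of Tamassia~\cite{Tam}. One chooses first an embedding, then the angles and bends, and finally the coordinates. The last step is easy: every locally consistent choice of angles can be drawn, and a drawing can be found in linear time.

\emph{Ortho-radial drawings} use a grid of concentric circles and spokes instead, as many metro maps do. They can be viewed as orthogonal drawings on a standing cylinder. Here local consistency is not enough, since a cycle around the cylinder cannot descend without also ascending. Barth, Niedermann, Rutter and Wolf~\cite{BNRW17} showed that a suitable generalization of such cycles is the only obstacle. Their condition refers to all cycles around the cylinder, of which there may be exponentially many, and it depends on the choice of a \emph{reference edge}. We show that it nevertheless costs only a constant factor in the running time.

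\subparagraph*{Related Work.}
The first characterizations covered paths, cycles and theta graphs~\cite{HHT} and rectangular drawings of cubic graphs~\cite{HHMT}. The general characterization~\cite{BNRW17} left open whether it can be tested in polynomial time. Niedermann, Rutter and Wolf~\cite{NRW} gave $O(n^2)$-time algorithms for testing and drawing with a given reference edge; see also the journal version~\cite{BNRW23}.

Chang~\cite{Chang} reduced the running time to $O(n\log n)$. His algorithm greedily sweeps the cylinder from top to bottom and spends $O(\log n)$ time on each auxiliary edge that it inserts. If no reference edge is given, a binary search leads to $O(n\log^2 n)$ time. To our knowledge these are the best previous bounds.

Choosing the angles so as to minimize the number of bends is NP-hard, even for a fixed embedding~\cite{BNRW23}; see also~\cite{Zuch}. The integer linear program of Niedermann and Rutter~\cite{NR} for this task repeatedly calls a routine that finds a monotone cycle.

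\subparagraph*{Contribution and Outline.}
Our main result, Theorem~\ref{thm:main}, removes both logarithmic factors. We state it in Section~\ref{sec:repr} and collect some tools in Section~\ref{sec:labels}.

In Section~\ref{sec:tame} we treat representations whose faces are \emph{tame}. For these, a sweep in the spirit of Chang's needs only constant time per step. In Section~\ref{sec:simplify} we cut arbitrary faces into tame ones before the sweep starts, without affecting drawability. This removes the first logarithmic factor. In Section~\ref{sec:offset} we remove the second by computing, from a family of disjoint cycles, nine candidates that replace the binary search. Section~\ref{sec:general} extends the results from biconnected to connected graphs.

We use the characterization of Barth et al.\ as a black box. The greedy sweep with auxiliary vertical edges is Chang's idea, and he also reduces the problem to biconnected graphs. Describing faces by their switches, and completing a digraph with a single source, are standard in upward planarity~\cite{BDLM,BDMT}. Columns are assigned as by Biedl and Kant~\cite{BK}. The cancellation rule in Section~\ref{sec:simplify} resembles the typical sequences of Bodlaender and Kloks~\cite{BoK}. The one-sided augmentation in Section~\ref{sec:offset} is inspired by the lemmas on first and last candidates in~\cite{BNRW17}.

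\section{Ortho-Radial Representations}\label{sec:repr}

Graphs are simple, connected and plane, and have maximum degree at most~4. Paths and cycles are simple and directed. Drawings have no bends, since a bend can be modeled by a vertex. On the cylinder, an edge points \emph{east} (clockwise), \emph{down} (towards the center), \emph{west} or \emph{up}.

Once angles are fixed, the \emph{rotation} $\rot(P)$ of a path or cycle $P$ is its number of right turns minus its number of left turns. A facial walk has its face on the right, and it makes two left turns at a vertex of degree~1.

\begin{definition}
An \emph{ortho-radial representation} $\Gamma$ consists of a graph, an \emph{outer} face, a \emph{central} face, and an angle in $\{90^\circ,180^\circ,270^\circ,360^\circ\}$ for each corner, such that the following conditions hold.
\begin{enumerate}
\item The angles at each vertex add up to $360^\circ$.
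\item The outer and the central face have rotation $0$ if they are distinct and $-4$ if they coincide. All other faces, which are called \emph{regular}, have rotation~$4$.
\end{enumerate}
A \emph{drawing} of $\Gamma$ is an ortho-radial drawing with these angles in which the outer face is unbounded and the central face contains the center.
\end{definition}

We direct each cycle so that the outer face lies on its left side. A cycle is \emph{essential} if the central face lies on its right side.

A \emph{reference edge} $e^\star$ is a directed edge with the outer face to its left. To measure rotations, we subdivide $e^\star$ and attach a perpendicular pendant edge in the outer face. This edge, the \emph{stub}, is directed towards $e^\star$. It only saves us a case distinction and does not count as part of the graph.

An \emph{elementary path} for an essential cycle $C$ starts with the stub and has only its last vertex on $C$. The \emph{label} $\ell_C(e)$ of an edge $e$ of $C$ is $1+\rot(P)$, where $P$ follows an elementary path and then $C$, and ends with $e$. Likewise, any edge is said to point east, down, west or up according to whether $1+\rot(P)$ is $0$, $1$, $2$ or $3$ modulo~4, for a path $P$ from the stub that ends with this edge. Thus $e^\star$ points east, and exactly the vertical edges have odd labels.

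For an integer $t$, an essential cycle is \emph{$t$-balanced} if its labels either all equal $t$, or include one below $t$ and one above $t$. We call $t$ an \emph{admissible offset} if all essential cycles are $t$-balanced. The admissible offsets form an interval. An essential cycle that is not $0$-balanced is \emph{monotone}, and $\Gamma$ is \emph{valid} if it has no monotone cycle.

We rely on the following two results of Barth et al.

\begin{lemma}[\cite{BNRW17,BNRW23}]\label{lem:known}
\begin{enumerate}[label=(\alph*)]
\item Every connected subgraph inherits a representation. In particular, essential cycles have rotation $0$ and all other cycles have rotation~$4$.
\item Labels do not depend on the choice of the elementary path.
\item An essential cycle that meets an essential cycle with all labels $0$ is not monotone.
\end{enumerate}
\end{lemma}

By (b), the labels of a cycle do not change when edges are added or subdivided.

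\begin{theorem}[\cite{BNRW17,BNRW23}]\label{thm:char}
Let the outer face of $\Gamma$ be bounded by a cycle without turns that contains the reference edge. Then $\Gamma$ has a drawing if and only if it is valid.
\end{theorem}

For arbitrary $\Gamma$, let $\Gamma[t]$ be obtained as follows. Surround $\Gamma$ by a cycle without turns and join this cycle to the free end of the stub by a path. Choose the turns of the path so that all labels decrease by $t$ when the reference edge is moved to the new cycle. This takes $O(|t|+1)$ vertices. Every drawing of $\Gamma$ can be extended by a surrounding circle and some path from it to the stub. Hence Theorem~\ref{thm:char} gives the following.

\begin{corollary}\label{cor:offset}
$\Gamma[t]$ has a drawing if and only if $t$ is admissible. Moreover, $\Gamma$ has a drawing if and only if it has an admissible offset.
\end{corollary}

We can now state our main result.

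\begin{theorem}\label{thm:main}
Let $\Gamma$ be an ortho-radial representation with $n$ vertices and a reference edge $e^\star$. Each of the following tasks can be solved in $O(n)$ time.
\begin{enumerate}[label=(\roman*)]
\item Find a monotone cycle or, if $\Gamma$ is valid, a drawing in which $e^\star$ points east.
\item Compute the interval of admissible offsets. Decide whether $\Gamma$ has any drawing, with no condition on $e^\star$, and find one if so.
\item Decide whether $\Gamma$ has a drawing in which $e^\star$ points east and lies on the outermost circle, and find one if so.
\end{enumerate}
All drawings use $O(n)$ circles and $O(n)$ spokes.
\end{theorem}

\section{Properties of Labelings}\label{sec:labels}

We describe three modifications whose effect on the labels is easy to control.

\begin{lemma}\label{lem:stub}
If the stub is replaced by another pendant edge in the outer face, all labels change by the same constant.
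\end{lemma}
\begin{proof}
Join an inner point of the old stub to the free end of the new one by a path in the outer face. Choose its turns so that it encloses a face of rotation~4, which we declare regular. The elementary paths that start with the new stub all extend to elementary paths that start with the old stub, by the same initial piece. Now apply Lemma~\ref{lem:known}(b).
\end{proof}

Let $Q$ be a path whose inner vertices have degree~2 and do not carry the stub. The \emph{level} of an edge $e$ of $Q$ is the rotation of $Q$ from its first edge to $e$.

\begin{lemma}\label{lem:exchange}
Replace $Q$ by a path $Q'$ with the same rotation and the same angles at its endpoints. The result is a representation, and corresponding essential cycles have the same labels outside $Q$ and $Q'$. If they contain $Q$ and $Q'$, in either direction, then there is a constant $\kappa$ such that each edge of $Q$ or $Q'$ has label $\kappa$ plus its level.
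\end{lemma}
\begin{proof}
A facial walk, cycle or elementary path that uses an edge of $Q$ traverses all of $Q$, so its rotation does not change. Let $\kappa$ be the label of the first edge of $Q$, taken in the direction of the cycle. For forward traversal the last claim is clear. For backward traversal, the rotation from an edge $e$ to the first edge of $Q$ is minus the level of $e$, which gives the same formula.
\end{proof}

Let $H$ be a connected subgraph of $\Gamma$, and let $B$ be a part of a facial walk of $H$. Pushing $B$ slightly into the face gives a \emph{parallel copy} of $B$, which repeats the turns of $B$. If $B$ is the whole walk, the copy is a cycle. Otherwise, the copy includes a short perpendicular edge at each end that attaches it to $H$. Wherever the copy crosses an edge of $\Gamma$, we place a vertex. The thin faces between $B$ and its copy have rotation~4, so we again obtain a representation.

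\begin{lemma}\label{lem:parallel}
Add to $H$ parallel copies that cross neither each other nor the stub. If all essential cycles of $H$ are $t$-balanced, then so are all essential cycles in the union of $H$ and the copies.
\end{lemma}
\begin{proof}
Extend $H$ by a shortest path from the stub to $H$. The resulting representation $H_1$ has the same cycles as $H$, so $H_1[t]$ has a drawing by Corollary~\ref{cor:offset}. After refining the grid, we can draw the copies right next to $H$. The claim follows from the other direction of Corollary~\ref{cor:offset}.
\end{proof}

\section{Representations with Tame Faces}\label{sec:tame}

We first introduce some notions for biconnected representations. In these, every facial walk is a cycle.

A \emph{segment} is a component of the subgraph formed by all vertices and all horizontal edges. It is either a path or an essential cycle; in the latter case we call it a \emph{ring}. A vertical edge is an \emph{upward edge} of the segment containing its lower end and a \emph{downward edge} of the segment containing its upper end. The upper segment is a \emph{parent} of the lower one. Ancestors and descendants refer to this relation.

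Suppose that segments have a selected upward edge. The \emph{route} from a vertex runs along its segment to the selected edge (eastward on a ring), climbs this edge, and continues in the same way. Two routes coincide from their first common vertex on. The rotation of a route between any two of its vertical edges is~$0$.

Between two consecutive vertical edges, a facial cycle follows a straight horizontal path, possibly a single vertex. If the two vertical edges point in opposite directions, this path is a \emph{switch}. There are four kinds:
\begin{center}
\begin{tabular}{l|cc}
 & two right turns (letter $+$) & two left turns (letter $-$)\\ \hline
up, then down & \emph{ceiling} & \emph{peak}\\
down, then up & \emph{floor} & \emph{tip}
\end{tabular}
\end{center}
The letters of the switches of a face $f$ form its cyclic \emph{word}. Read as $\pm1$, they add up to $\rot(f)/2$. Along $f$, the two rows of the table alternate. The peaks are exactly the segments that are not rings and have no upward edge. The tips are exactly the segments that are not rings and have no downward edge.

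A \emph{run} is a maximal sequence of equal consecutive letters in a word. A face is \emph{tame} if its word has at most four runs.

A representation is \emph{framed} if it is biconnected, its outer and central faces are bounded by two disjoint rings, and all labels of these rings are $0$. We call them the \emph{outer} and the \emph{central ring}. This section proves the following.

\begin{proposition}\label{prop:tame}
Given a framed representation with $n$ vertices in which all regular faces are tame, one can find a drawing or a monotone cycle in $O(n)$ time.
\end{proposition}

\subsection{Sweep Algorithm}

A ceiling $c$ and a peak $p$ of a regular face $f$ are \emph{compatible} if the rotation along $f$ from $c$ to $p$ is~$2$. Equivalently, the rotation from $p$ to $c$ is~$2$. Also equivalently, the letters strictly between $c$ and $p$ add up to~$1$.

For such a pair we may insert a \emph{chord}. This is a vertical edge from a new vertex on $c$ down to a vertex of $p$. It splits $f$ into two faces of rotation~4, each containing a piece of $c$ as a ceiling, and $p$ ceases to be a peak. Within each of the two faces, the rotation between any two switches is the same as it was in $f$. In particular, compatibility is unaffected.

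The sweep \emph{processes} segments one at a time, starting with the outer ring. An unprocessed segment is \emph{ready} if it has an upward edge and all its parents are processed. The sweep consists of two rules.
\begin{enumerate}
\item After processing a segment $S$, insert chords as long as some ceiling on $S$ is compatible with a peak of the same face.
\item Then process any ready segment, or stop if there is none.
\end{enumerate}
Chords lead from processed to unprocessed segments, and they create no peaks. Hence, whenever the second rule is applied, two invariants hold.
\begin{enumerate}[label=(I\arabic*)]
\item Every processed segment other than the outer ring has a parent, and all its parents were processed before it.
\item No ceiling on a processed segment is compatible with a peak of the same face.
\end{enumerate}

\begin{lemma}\label{lem:time}
If all regular faces are tame, the sweep takes $O(n)$ time.
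\end{lemma}
\begin{proof}
Ready segments are found by counting the unprocessed upward edges of each segment. It remains to handle a ceiling $c$ in constant time. Let $f$ be the face of the input that contains $c$.

The partial sums of the word of $f$ decrease strictly along a run of $-$. Hence each of the at most two such runs contains at most one peak $p$ compatible with $c$. We store the runs in arrays together with the prefix sums, so that $p$ can be found in constant time. The chord from $c$ to $p$ can be inserted if and only if $p$ is still a peak and no earlier chord \emph{crosses} it. Here two chords cross if their four switches are distinct and alternate around $f$.

Classify the possible chords of $f$ by the two runs that contain their ends. There are at most four classes.
\begin{itemize}
\item Chords of the same class are nested. Indeed, when the ceiling moves forward in its run, the compatible peak moves backward in its run.
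\item Chords whose classes share no run do not cross, since each of them joins two adjacent runs.
\item If two classes share exactly one run $R$, their other ends lie in the two different neighbors of $R$. Whether two such chords cross then depends only on the order of their ends in $R$.
\end{itemize}
Consequently, a new chord crosses an inserted chord of some class if and only if it crosses the innermost or the outermost inserted chord of that class. We maintain these at most eight chords for each face, so the test takes constant time.
\end{proof}

\subsection{Correctness of the Sweep Algorithm}

We consider the two possible outcomes of the sweep. Together with Lemma~\ref{lem:time}, the next two lemmas prove Proposition~\ref{prop:tame}.

\begin{lemma}\label{lem:success}
If all segments are processed, a drawing with $O(n)$ circles and spokes can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
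By (I1), there are no peaks and the parent relation is acyclic. In a regular face, the number of ceilings then equals the number of floors and tips together. Since the letters add up to~$2$, there is exactly one floor.

\emph{Removing the tips.} The letters strictly between the floor and any tip of a face add up to~$1$. We can therefore insert a vertical edge from the tip down to the floor, just as for a chord. We do this for all tips, one after the other, and claim that the parent relation stays acyclic.

Let the floor of a face $f$ lie on the segment $S$. Select an upward edge for each segment other than the outer ring. Starting with the two vertical edges at the ends of the floor, follow routes until they meet. If they reach the outer ring first, join them along it. Together with the floor, this yields a cycle $Z$ whose other vertices lie on proper ancestors of $S$.

The face $f$ lies on one side of $Z$, and the area just below $S$ lies on the other. The downward edges of $S$ and the descendants of $S$ are connected to this area, and by acyclicity they do not cross $Z$. Thus no tip of $f$ is $S$ or a descendant of $S$, which proves the claim.

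Now every regular face has exactly one ceiling. Every segment except the outer ring has an upward edge, and every segment except the central ring has a downward edge.

\emph{Assigning coordinates.} We draw the segments in topological order from top to bottom, each on its own circle, and we maintain a cyclic list of columns. The vertices of the outer ring get one column each.

The \emph{front} consists of the vertical edges of which only the upper end has been drawn, in the cyclic order of their columns. A \emph{gap} is a pair $(e,e')$ of consecutive front edges. We maintain the invariant that the face east of $e$ is the face west of $e'$, that its ceiling has been drawn, and that distinct gaps have distinct faces. This holds for the outer ring because each face has only one ceiling.

Let $S$ be the next segment. All its upward edges are in the front. Let $u$ and $u'$ be two of them that are consecutive along $S$, from west to east. The face between them belongs both to the gap east of $u$ and to the gap west of $u'$, so these gaps coincide. Hence the upward edges of $S$ are consecutive in the front and appear in the right order. If $S$ is a ring, they form the whole front.

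Each vertex of $S$ with an upward edge takes the column of that edge. Each other vertex gets a new column, inserted directly beside the column of an already placed neighbor in $S$, on the appropriate side. Then $S$ crosses no front edge.

In the front, the downward edges of $S$ now replace its upward edges. The gaps between them belong to faces with a ceiling on $S$, and these faces are distinct and new. If $S$ is a path, the gaps to its west and east keep their faces. So the invariant is preserved.

In the end we number the columns. The drawing is planar, every edge has its prescribed direction, and the outer and central rings are the top and bottom circles. Removing the added edges and vertices gives the desired drawing.
\end{proof}

\begin{lemma}\label{lem:stuck}
If the sweep stops with an unprocessed segment, a monotone cycle of the input can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
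Let $K$ be a component of the subgraph induced by the unprocessed vertices. It consists of whole segments and contains no chord. By (I1), the processed vertices induce a connected subgraph that contains the outer ring. So all edges leaving $K$ lie in the outer face of $K$. By (I1) again, they are vertical and have their lower end in $K$.

Insert a parallel copy $W$ of the outer facial walk of $K$, directed with $K$ on its right. It crosses the edges leaving $K$ in some order $e_1,\dots,e_m$, always heading east. We traverse $W$ repeatedly and extend the indices periodically.

Assign \emph{values} to the edges of this traversal that increase by $1$ at right turns and decrease by $1$ at left turns. If $W$ is essential, we take the labels. Otherwise the values grow by $4$ in each round. Let $a_i$ be the value at the crossing with $e_i$, and let $W_i$ be the part of $W$ from $e_i$ to $e_{i+1}$. A \emph{summit} is a maximal eastward subpath of $W$ that is entered going up and left going down.

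\medskip\noindent
\emph{Claim 1. Every summit lies inside some $W_i$, and its value is neither $a_i$ nor $a_{i+1}$.}

A summit runs above an entire segment $p$ that has no upward edge within $K$. Since $p$ is not ready, it has no upward edge at all. So the summit lies inside some $W_i$, and $p$ is a peak of the face $f$ through which $W_i$ was drawn. The facial cycle of $f$ runs down $e_{i+1}$, then parallel to the reverse of $W_i$, and then up $e_i$.

Suppose that the summit has value $a_{i+1}$. Then the rotation along $f$ from $e_{i+1}$ to $p$ is~$1$. Walk backward along $f$ from $e_{i+1}$ to the first switch $c$. This walk only climbs, so by (I1) the switch lies on a processed segment. It is therefore a ceiling and not a peak. The rotation from $c$ to $e_{i+1}$ is $1$, so $c$ and $p$ are compatible. This contradicts (I2).

If the summit has value $a_i$, we walk forward from $e_i$ instead. We reach a processed ceiling at rotation $2$ from $p$, again contradicting (I2).

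\medskip\noindent
\emph{Claim 2. We have $a_{i+1}-a_i\in\{0,4\}$ for all $i$. If $W$ is essential, then $a_i=0$ for all $i$.}

Select an upward edge for each processed segment other than the outer ring. From each crossing, climb $e_i$ and follow the route to the outer ring. Consider the subgraph formed by these paths, the outer ring and $W$, and let $g$ be its face to the left of $W_i$.

The walk of $g$ follows the reverse of $W_i$, turns right, and ascends from $e_i$. It then descends to $e_{i+1}$ and turns right again. The change from ascending to descending happens once, where the two routes meet or on the outer ring. It cannot consist of two left turns, because the common route or the ring continues upward or sideways from that place. So it consists of two right turns, and
\[
\rot(g)=4-(a_{i+1}-a_i).
\]
As $g$ is not the outer face, Lemma~\ref{lem:known}(a) gives $\rot(g)\in\{4,0\}$.

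If $W$ is essential, there is an elementary path for $W$ that follows the stub, the outer ring and the reversed route down to $e_i$. It has rotation $0$ and is followed by a left turn onto $W$. Hence $a_i=0$.

\medskip
Suppose that $W$ is not essential. By Claim~2, after shifting indices and values we have $a_0=-4$, $a_1=\dots=a_m=0$ and $a_{m+1}=4$. Between $e_0$ and $e_{m+1}$ there are then consecutive edges with values $-1,0,\dots,0,1$. They give a summit of value $0$ inside some $W_i$ with $0\le i\le m$, contradicting Claim~1.

Thus $W$ is essential and all $a_i$ are $0$. If $W$ had both negative and positive labels, it would again have a summit of value $0$. If all its labels were $0$, it would run above a ring of $K$ whose upward edges are $e_1,\dots,e_m$, and this ring would be ready. Hence $W$ is monotone.

The edges on the outer face of $K$ form a \emph{cactus} $K^\circ$, that is, a graph whose blocks are edges and cycles. Each of its cycles bounds a face of $K^\circ$. Since $W$ is essential, exactly one of these cycles is essential. As $W$ is a parallel copy of the outer walk of $K^\circ$, Lemma~\ref{lem:parallel} shows that this cycle is monotone. It belongs to the input, and we find it in linear time as the block of $K^\circ$ with rotation~$0$.
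\end{proof}

\section{Biconnected Graphs}\label{sec:simplify}

We now reduce framed representations with arbitrary faces to the tame case.

\subsection{Simplification Algorithm}

Let $f$ be a regular face that is not tame, so that its word has at least six runs. Choose a run that is no longer than either of its two neighbors, and let $h$ be its length. The word then contains a factor $x^hy^hx^h$ with $\{x,y\}=\{+,-\}$ whose middle part is this run.

Subdivide the vertical edge just before the first switch of the factor by a vertex $v$. Subdivide the vertical edge just after its last switch by a vertex $w$. Let $B$ be the path from $v$ to $w$ along $f$.

We insert into $f$ a \emph{shortcut} $Q$ from $v$ to $w$. It leaves $v$ by a horizontal edge and turns left. It then makes $h$ switches with letter $x$, each consisting of one horizontal edge between two vertical edges. Finally it turns left and reaches $w$ by a horizontal edge.

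The shortcut splits $f$ into two faces. In the face that does not contain $B$, the factor $x^hy^hx^h$ has been replaced by $x^h$. We call the face bounded by $B$ and $Q$ the \emph{pocket} of $Q$. Its word is
\[
x^h\,y^h\,x^h\;{+}\;y^h\;{+},
\]
where the two extra letters come from the horizontal edges at $w$ and $v$. Both words add up to $2$, so we again have a framed representation. The word of the pocket is cyclically equal to $+^{h+1}-^h+^{h+1}-^h$ or to $-^h+^h-^h+^{h+2}$. In both cases the pocket is tame. Subdividing edges does not change the words of other faces.

We repeat this step until all regular faces are tame.

\begin{lemma}\label{lem:simplify-time}
The simplification takes $O(n)$ time and adds $O(n)$ vertices.
\end{lemma}
\begin{proof}
For each face we keep linked lists of its switches and of its runs, as well as a list of the runs that are no longer than their neighbors. A step merges three runs into one, so only the new run and its two neighbors have to be reexamined. The step takes $O(h)$ time, since it visits only the switches of the factor and never traverses $B$. It adds $O(h)$ vertices and shortens the word by $2h$. Pockets are never simplified further, and the initial words have total length $O(n)$.
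\end{proof}

\subsection{Correctness of the Simplification Algorithm}

A drawing of the simplified representation contains a drawing of the original one. We show that monotone cycles can be transferred back as well.

\begin{lemma}\label{lem:undo}
Let $C$ be a monotone cycle after the insertion of a shortcut $Q$, and suppose that $C$ contains $Q$ in one of the two directions. Let $A$ be the rest of $C$. Then $A\cup B$ is a cactus with exactly one essential cycle, and this cycle is monotone.
\end{lemma}
\begin{proof}
The pocket and $B$ lie on one side of $C$. The other side of $C$ is therefore a face of $C\cup B$, and it contains exactly one of the outer and the central face. Deleting $Q$ merges it with the pocket. The merged face is incident to every edge of $A\cup B$. So $A\cup B$ is a cactus, and exactly one of its cycles is essential.

Replace $Q$ by the parallel copy $Q'$ of $B$ inside the pocket. The two paths have the same rotation and the same angles at $v$ and $w$. In both, the set of levels of the vertical edges is
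\[
\{-1+2xj : 0\le j\le h\},
\]
where $x$ is read as $\pm1$. This is the reason for choosing a factor of the form $x^hy^hx^h$.

By Lemma~\ref{lem:exchange}, the cycles $A\cup Q$ and $A\cup Q'$ thus have the same set of labels on their vertical edges. A cycle with a vertical edge is $0$-balanced if and only if it has both labels $-1$ and $1$. Hence $A\cup Q'$ is monotone. By Lemma~\ref{lem:parallel}, the essential cycle of $A\cup B$ cannot be $0$-balanced.
\end{proof}

\begin{lemma}\label{lem:undo-time}
From a monotone cycle of the simplified representation, a monotone cycle of the original one can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Mark the edges crossed by a fixed dual path from the outer to the central face. A cycle is essential if and only if it has an odd number of marked edges. We store the current cycle as a doubly linked list and flag its vertices.

We delete the shortcuts in reverse order of insertion and keep all subdivision vertices until the end. When $Q$ is deleted, its inner vertices have degree~2, so the current cycle contains either all of $Q$ or none of its edges. In the first case we replace the cycle by the one from Lemma~\ref{lem:undo}, which we find as follows.

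Both $A$ and $B$ are paths between $v$ and $w$. So the blocks of the cactus $A\cup B$ form a chain, and each block is a common edge or consists of one subpath of $A$ and one of $B$. A scan of $B$ yields the cut vertices of the chain and the parities of the subpaths of $B$.

We then scan $A$ from both ends, advancing the two scans alternately by one edge. A scan that completes a block of even parity discards it. A scan that completes the odd block halts. We stop as soon as only one block remains. Every step inside the essential block is matched by a step of the other scan in a block that is discarded. So the time is linear in $|Q|+|B|$ plus the number of discarded edges.

Each edge bounds at most two pockets, so the paths $Q$ and $B$ have total length $O(n)$. Every discarded edge entered the list with the initial cycle or with one of the paths $B$. The total time is therefore $O(n)$.
\end{proof}

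\begin{proposition}\label{prop:biconnected}
Let $\Gamma$ be a biconnected representation with distinct outer and central faces, and let $t$ be an integer. In $O(n)$ time one can either find an essential cycle that is not $t$-balanced, or establish that $t$ is admissible and find a drawing with $O(n)$ circles and spokes.
\end{proposition}
\begin{proof}
If the cycle bounding the outer face or the one bounding the central face is not $t$-balanced, we return it. Otherwise each of them has an edge with label $t$. We subdivide each of these edges twice and join the two new vertices by perpendicular edges to a new cycle without turns, placed in the outer or the central face, respectively. We move the reference edge to the new outer cycle.

By Lemma~\ref{lem:stub}, all old labels decrease by $t$, and the two new cycles have label $0$. So the new representation is framed. By Lemma~\ref{lem:known}(c), its monotone cycles are exactly the essential cycles of $\Gamma$ that are not $t$-balanced.

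We simplify it and apply Proposition~\ref{prop:tame}. If we obtain a drawing, then $t$ is admissible by Theorem~\ref{thm:char}. If we obtain a monotone cycle, we apply Lemma~\ref{lem:undo-time}.
\end{proof}

\section{Finding the Admissible Offsets}\label{sec:offset}

Throughout this section, $\Gamma$ is biconnected and its outer and central faces are distinct. By Lemma~\ref{lem:stub} we may assume that $e^\star$ has the smallest label on the cycle bounding the outer face. We first remove all peaks in a way that preserves the information about the least admissible offset.

Let $p$ be a peak of any face $f$, regular or not. Take the shortest factor of the word of $f$ that ends with $p$ and adds up to $0$. It exists because the letter of $p$ is negative and the whole word adds up to $0$ or $2$. The factor has even length, and all its nonempty proper prefixes have positive sum. Hence it starts with a floor. Like matching parentheses, the factors of the peaks of $f$ are nested or disjoint and start at distinct floors. They can be found with a stack in linear time.

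Let $d$ be the edge just before this floor; it points down. We subdivide $d$ and insert into $f$ a path $Q_p$ with two edges. It leaves the new vertex to the west, turns left, and runs down to the first vertex of $p$. Let $\Gamma^+$ be the result of doing this for all peaks. The paths do not cross. In $\Gamma^+$, every segment that is not a ring has an upward edge.

Let $B_p$ be the part of $f$ between the ends of $Q_p$. Since the prefix sums are positive, the rotation from $d$ to any later edge of $B_p$ is positive. In the outer face this means that all these edges have larger labels than $d$. Since $e^\star$ is horizontal and has the smallest label, it lies on no $B_p$. So the stub stays in the outer face.

Let $\mu$ be the maximum of $\min_e\ell_C(e)$ over all essential cycles $C$ of $\Gamma^+$.

\begin{lemma}\label{lem:mu}
$\Gamma^+$ is a representation. If $\Gamma$ has an admissible offset, then the least one is $\mu$ or $\mu+1$.
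\end{lemma}
\begin{proof}
For the proof only, let $\Gamma^\parallel$ be obtained by using a parallel copy of $B_p$ in place of each $Q_p$, with inner copies closer to the boundary than outer ones. The copy starts with the same edge as $Q_p$. At its other end it turns left around the corner of $p$ and descends to the first vertex of $p$. Both paths have rotation $-1$, and in both the minimum level is $-1$. By Lemma~\ref{lem:exchange}, $\Gamma^+$ is a representation, and corresponding essential cycles of $\Gamma^+$ and $\Gamma^\parallel$ have the same minimum label.

Let $t$ be admissible for $\Gamma$. By Lemma~\ref{lem:parallel} it is admissible for $\Gamma^\parallel$, and hence $t\ge\mu$. Suppose that $t\ge\mu+2$. Every essential cycle of $\Gamma$ is also a cycle of $\Gamma^+$, so it has a label at most $\mu<t-1$. Being $t$-balanced, it also has a label at least $t$. Thus $t-1$ is admissible too.
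\end{proof}

Select an upward edge for every segment of $\Gamma^+$ that is not a ring. Every route then either reaches a ring or runs into a cycle. Let $\mathcal Z$ consist of all rings and all cycles formed by routes. These cycles are pairwise disjoint. They have rotation $0$ and are therefore essential. On each of them, all vertical edges have the same label, so any two labels differ by at most~$2$. Put
\[
\nu=\max_{Z\in\mathcal Z}\ \min_e\ell_Z(e).
\]

\begin{lemma}\label{lem:nu}
We have $\nu\le\mu\le\nu+7$, and $\nu$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
The first inequality is clear. Let $C$ be an essential cycle of $\Gamma^+$. Follow the route from a vertex of $C$ until it first reaches some $Z\in\mathcal Z$. We show that some label of $C$ and some label of $Z$ differ by at most~$5$. As all labels of $Z$ are at most $\nu+2$, this proves the second inequality.

Suppose first that $C$ and $Z$ meet. Walk from the stub to the first vertex on either cycle, and continue along that cycle to the first common vertex. The labels of the two edges that leave this vertex on $C$ and on $Z$ can both be measured along this path. They differ by at most~$2$.

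Now suppose that $C$ and $Z$ are disjoint. Let $C_1$ be the outer and $C_2$ the inner of the two. Let $P$ be the part of the route after its last vertex on $C$, directed from its end $x_1$ on $C_1$ to its end $x_2$ on $C_2$. Then $|\rot(P)|\le2$.

Follow an elementary path for $C_1$, then $C_1$ up to $x_1$, and then $P$. This is an elementary path for $C_2$. Compare the labels of the edge of $C_1$ leaving $x_1$ and the edge of $C_2$ leaving $x_2$. Their difference comes from the two alternative turns at $x_1$, the rotation of $P$, and the turn at $x_2$. It is therefore at most $2+2+1=5$.

To compute $\nu$, run a graph search from the stub and record the rotation of each tree path. The tree path to the first vertex found on $Z$ is elementary for $Z$, so one traversal of $Z$ gives all its labels. Since the cycles in $\mathcal Z$ are disjoint, this takes $O(n)$ time in total.
\end{proof}

\begin{proposition}\label{prop:interval}
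The interval of admissible offsets of a biconnected representation with distinct outer and central faces can be computed in $O(n)$ time.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:mu} and~\ref{lem:nu}, the least admissible offset, if there is one, lies in $\{\nu,\dots,\nu+8\}$. We test these nine values with Proposition~\ref{prop:biconnected}. Mirroring $\Gamma$ negates all labels, so the same procedure applied to the mirror image yields the greatest admissible offset.
\end{proof}

\section{Arbitrary 4-Planar Graphs}\label{sec:general}

It remains to drop the assumption of biconnectivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Testing.} Every essential cycle lies in a block. By Lemma~\ref{lem:known}(a), a block contains an essential cycle if and only if two of its faces have rotation~$0$.

Run a graph search from the stub. The tree path to the first vertex found in such a block arrives through the outer face of the block. It thus identifies this face and gives the labels of the cycle bounding it. By Lemma~\ref{lem:stub}, the labels within the block differ by a known constant from those measured at a reference edge of the block itself.

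We can therefore apply Propositions~\ref{prop:biconnected} and~\ref{prop:interval} to each such block separately, in $O(n)$ time overall. The first finds a monotone cycle if there is one. The second gives one interval per block, and the admissible offsets of $\Gamma$ form the intersection of these intervals. By Corollary~\ref{cor:offset}, this also decides whether $\Gamma$ has a drawing.

\emph{Drawing.} Let $t$ be admissible. We take $t=0$ in task~(i), and also if there is no essential cycle. Then $|t|=O(n)$, so $\Gamma[t]$ has $O(n)$ vertices, and it has a drawing by Corollary~\ref{cor:offset}.

We thicken $\Gamma[t]$. Each vertex becomes a square, and each edge becomes two parallel edges between the facing sides of two squares. The result is biconnected and has maximum degree~4. It has a drawing, obtained by placing small squares on the vertices in a drawing of $\Gamma[t]$. Propositions~\ref{prop:interval} and~\ref{prop:biconnected} therefore compute one in $O(n)$ time.

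The northwest corners of the squares are joined by straight paths that form a subdivision of $\Gamma[t]$. This gives a drawing of $\Gamma[t]$ and hence of $\Gamma$. For $t=0$, the edge $e^\star$ points east in it. This completes (i) and~(ii).

\emph{Task (iii).} Let $S$ be the maximal horizontal path or cycle through $e^\star$. If $S$ has an upward edge, the required drawing does not exist. Otherwise, unless $S$ is already a cycle, we close it by a straight path so that the resulting cycle bounds the outer face.

Every drawing of the new representation has $e^\star$ pointing east on the outermost circle. Conversely, in a drawing of $\Gamma$ of the required kind, we can lift $S$ to a new outermost circle and close it there. So it suffices to apply~(ii) to the new representation.
\end{proof}

\section{Conclusion}

We have shown that ortho-radial representations can be tested and drawn in linear time, whether or not a reference edge is prescribed. This is optimal and matches the bound for orthogonal representations. For a prescribed reference edge, a negative answer comes with a monotone cycle, so the algorithm can also serve as the separation routine in~\cite{NR}.

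Our drawings use $O(n)$ circles and spokes, but we make no attempt to minimize these numbers. Since the ``Shape'' step is NP-hard in general, it would also be interesting to identify large classes of plane graphs for which the whole framework runs in polynomial time.

\begin{thebibliography}{99}

\bibitem{BNRW17}
L.~Barth, B.~Niedermann, I.~Rutter and M.~Wolf.
Towards a topology-shape-metrics framework for ortho-radial drawings.
In \emph{Proc.\ SoCG 2017}, 14:1--14:16. arXiv:1703.06040.

\bibitem{BNRW23}
L.~Barth, B.~Niedermann, I.~Rutter and M.~Wolf.
A topology-shape-metrics framework for ortho-radial graph drawing.
\emph{Discrete \& Computational Geometry}, 2023. doi:10.1007/s00454-023-00593-y. arXiv:2106.05734.

\bibitem{BDLM}
P.~Bertolazzi, G.~Di~Battista, G.~Liotta and C.~Mannino.
Upward drawings of triconnected digraphs.
\emph{Algorithmica} 12, 1994.

\bibitem{BDMT}
P.~Bertolazzi, G.~Di~Battista, C.~Mannino and R.~Tamassia.
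Optimal upward planarity testing of single-source digraphs.
\emph{SIAM Journal on Computing} 27, 1998.

\bibitem{BK}
T.~Biedl and G.~Kant.
A better heuristic for orthogonal graph drawings.
\emph{Computational Geometry} 9, 1998.

\bibitem{BoK}
H.~L. Bodlaender and T.~Kloks.
Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\emph{Journal of Algorithms} 21, 1996.

\bibitem{Chang}
Y.-J. Chang.
Ortho-radial drawing in near-linear time.
\emph{TheoretiCS} 4, Article~11, 2025. arXiv:2305.00425.

\bibitem{HHMT}
M.~Hasheminezhad, S.~M. Hashemi, B.~D. McKay and M.~Tahmasbi.
Rectangular-radial drawings of cubic plane graphs.
\emph{Computational Geometry} 43, 2010.

\bibitem{HHT}
M.~Hasheminezhad, S.~M. Hashemi and M.~Tahmasbi.
Ortho-radial drawings of graphs.
\emph{Australasian Journal of Combinatorics} 44, 2009.

\bibitem{NR}
B.~Niedermann and I.~Rutter.
An integer-linear program for bend-minimization in ortho-radial drawings.
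In \emph{Proc.\ GD 2020}. arXiv:2008.10373.

\bibitem{NRW}
B.~Niedermann, I.~Rutter and M.~Wolf.
Efficient algorithms for ortho-radial graph drawing.
In \emph{Proc.\ SoCG 2019}. arXiv:1903.05048.

\bibitem{Tam}
R.~Tamassia.
On embedding a graph in the grid with the minimum number of bends.
\emph{SIAM Journal on Computing} 16, 1987.

\bibitem{Zuch}
N.~Zuch.
\emph{Bend-Optimization for Ortho-Radial Drawings}.
Thesis, University of Passau, 2023.

\end{thebibliography}
\end{document}
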